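\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\B}{\mathcal B}
\newcommand{\uB}{\underline{\B}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathcal H}
\newcommand{\uh}{\underline{\h}}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\uF}{\underline{\mathfrak F}}
\newcommand{\svecv}[2]{\left(\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right)}

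\begin{document}

\title[Hearts of twin cotorsion pairs are quasi-abelian]{A short proof that hearts of twin cotorsion pairs are quasi-abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Yang and Zhou proved that the heart of a twin cotorsion pair on an extriangulated category is quasi-abelian, and that its kernel-cokernel pairs form an exact structure. We give a short proof of this theorem which assumes no earlier result on hearts and uses neither reflection functors nor relative or quotient extriangulated structures. The proof rests on one factorization of a morphism in the heart, as an epimorphism followed by a kernel. The same factorization gives their criterion for the heart to be abelian, and shows that the heart of a single cotorsion pair is abelian.
\end{abstract}
\maketitle

\section{Introduction}

A triangulated category yields abelian categories in two classical ways: one takes the heart of a $t$-structure \cite{BBD}, or the quotient by a cluster tilting subcategory \cite{KZ}. Nakaoka \cite{N1} recognized both as hearts of cotorsion pairs, and in \cite{N2} he attached a heart to every twin cotorsion pair. The construction was carried over to exact categories by Liu \cite{L}, and to the extriangulated categories of Nakaoka and Palu \cite{NP} by Liu and Nakaoka \cite{LN}. The heart of a twin cotorsion pair can fail to be abelian, and the following weaker notion is the appropriate one (see \cite{R1,Sc}).

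\begin{defn}
An additive category is \emph{preabelian} if it has kernels and cokernels. It is \emph{quasi-abelian} if, in addition, every push-out of a kernel is a kernel and every pull-back of a cokernel is a cokernel.
\end{defn}

Liu and Nakaoka \cite[Theorem 2.32]{LN} showed that hearts are semi-abelian, a property which is strictly weaker than being quasi-abelian \cite{R2}. Quasi-abelian hearts were obtained under extra hypotheses in \cite{L,Sh,HS}. Liu, Yang and Zhou then removed all such hypotheses \cite[Theorems 3.9 and 3.13]{LYZ}.

\begin{thm}\label{intro}{\rm (see Theorem \ref{main} for details)}
Let $\uh$ be the heart of a twin cotorsion pair on an extriangulated category $(\B,\EE,\mathfrak s)$. Then $\uh$ is quasi-abelian, and the class of all kernel-cokernel pairs is an exact structure on $\uh$, necessarily the largest one.
\end{thm}

The only proof of Theorem \ref{intro} that we know of is the original one. It takes kernels and cokernels in $\uh$ from \cite{LN}, where they are built from reflection and coreflection sequences. It then constructs a relative extriangulated structure by means of \cite[Proposition 3.16]{HLN}, restricts it to a subcategory, passes to an ideal quotient by \cite[Proposition 3.30]{NP}, and shows that the result is an exact category by \cite[Corollary 3.18]{NP}. Finally, an arbitrary kernel-cokernel pair is compared with the explicit cokernel of \cite{LN}. Relative structures and their quotients are also the method of the recent papers \cite{LLZ}, on quotients by hereditary-like subcategories, and \cite{MNO}, on hearts of $n$-cotorsion pairs.

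In this article, we replace these steps by one factorization. The cotorsion pair $(\U,\V)$ splits any inflation into an inflation with cone in $\U$ followed by a deflation with cocone in $\V$. For an inflation between objects of the heart, the middle object lies in the heart again, so nothing has to be reflected. The first factor becomes an epimorphism in $\uh$, and the second becomes a kernel which has a cokernel (Proposition \ref{fact}). It follows formally that $\uh$ is preabelian, and that $\alpha$ is a kernel whenever some composite $\beta\alpha$ is. Because of this cancellation property we never have to compute a push-out: a commutative square is enough, and the realization axiom provides one. Besides the definitions, the proof uses only the basic facts on extriangulated categories stated in Propositions \ref{exs} and \ref{pb}.

Several ingredients come from earlier work. The $\FF$-triangles of Definition \ref{F} were introduced in \cite{LYZ}, and Corollary \ref{kc} and the dual of Lemma \ref{ker} are proved there by other arguments. Lemmas \ref{orth} and \ref{inj} sharpen \cite[Remark 2.7 and Lemmas 2.9, 2.10, 2.30]{LN}, and the use of injective maps between extension groups goes back to the proof of \cite[Lemma 2.9]{LN}. The splitting of an inflation is the one used to build model structures from cotorsion pairs \cite{Ho,NP}. Factorizations and cancellation of kernels are standard in the theory of quasi-abelian categories \cite{Sc,R1}; see also \cite{HKRW}. What is new here is the observation that the splitting stays inside the heart and, on its own, yields the whole theorem.

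Section 2 fixes notation and states the facts we quote. Section 3 contains the proof of Theorem \ref{intro}. In Section 4, we read off when the heart is abelian.

\section{Preliminaries}

Throughout, $(\B,\EE,\mathfrak s)$ is an extriangulated category in the sense of \cite[Definition 2.12]{NP}, with no further assumption. Subcategories are full, additive and closed under isomorphisms. Every $\delta\in\EE(C,A)$ is realized by an $\EE$-triangle
\begin{equation}\label{tri}
A\xrightarrow{x}B\xrightarrow{y}C\overset{\delta}{\dashrightarrow},
\end{equation}
and a morphism which occurs as such an $x$ is called an \emph{inflation}. We write $a_*$ and $c^*$ for $\EE(C,a)$ and $\EE(c,A)$. If $a\colon A\to A'$ is a morphism and $A'\xrightarrow{x'}B'\to C\dashrightarrow$ realizes $a_*\delta$, then by the definition of a realization there is a morphism $b\colon B\to B'$ with $bx=x'a$.

\begin{prop}\label{exs}{\rm \cite[Propositions 3.3 and 3.11]{NP}}
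For an $\EE$-triangle \eqref{tri} and any $X\in\B$, the sequences
\begin{gather*}
\Hom_\B(C,X)\to\Hom_\B(B,X)\to\Hom_\B(A,X)\xrightarrow{a\mapsto a_*\delta}\EE(C,X)\xrightarrow{y^*}\EE(B,X)\xrightarrow{x^*}\EE(A,X),\\
\Hom_\B(X,A)\to\Hom_\B(X,B)\to\Hom_\B(X,C)\xrightarrow{c\mapsto c^*\delta}\EE(X,A)\xrightarrow{x_*}\EE(X,B)\xrightarrow{y_*}\EE(X,C)
\end{gather*}
are exact.
\end{prop}

We use these sequences freely below.

\begin{prop}\label{pb}{\rm \cite[Proposition 3.15 and Corollary 3.16]{NP}}
\begin{itemize}
\item[(1)] For $\EE$-triangles $A\xrightarrow{x}B\to D\dashrightarrow$ and $A'\to B'\to D\dashrightarrow$, there are $\EE$-triangles $A\xrightarrow{e}M\to B'\dashrightarrow$ and $A'\to M\xrightarrow{m}B\dashrightarrow$ with $me=x$.
\item[(2)] If $w\colon A\to W$ is an inflation, then so is $\svecv{f}{w}\colon A\to B\oplus W$ for every $f\colon A\to B$.
\end{itemize}
\end{prop}

\begin{defn}\cite{NP,LN}
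A \emph{cotorsion pair} $(\U,\V)$ consists of two subcategories closed under direct summands such that $\EE(\U,\V)=0$ and every $X\in\B$ fits into $\EE$-triangles
$$V\to U\to X\dashrightarrow,\qquad X\to V'\to U'\dashrightarrow$$
with $U,U'\in\U$ and $V,V'\in\V$. Two cotorsion pairs $(\s,\T)$ and $(\U,\V)$ form a \emph{twin cotorsion pair} if $\s\subseteq\U$.
\end{defn}

We fix a twin cotorsion pair $((\s,\T),(\U,\V))$ and put $\W=\T\cap\U$. \emph{The letters $S,T,U,V,W$, with or without primes, always denote objects of $\s,\T,\U,\V,\W$ respectively.} If $\EE(\s,X)=0$, then an $\EE$-triangle $X\to T\to S\dashrightarrow$ splits, and so $X\in\T$. In particular $\V\subseteq\T$. Note also that $\EE(\s,\W)=0=\EE(\W,\V)$.

Let $\uB$ be the quotient of $\B$ by the morphisms which factor through objects of $\W$, and let $\underline f$ be the class of a morphism $f$. A morphism $f$ is \emph{$\W$-monic} if $\Hom_\B(f,W)$ is surjective for all $W$, and \emph{$\W$-epic} if $\Hom_\B(W,f)$ is surjective for all $W$.

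\begin{defn}\cite[Definitions 2.5 and 2.6]{LN}
Let $\B^+$ consist of the objects $Y$ which fit into an $\EE$-triangle $V\to W\to Y\dashrightarrow$, and let $\B^-$ consist of the objects $X$ which fit into an $\EE$-triangle $X\to W\to S\dashrightarrow$. Put $\h=\B^+\cap\B^-$. The \emph{heart} $\uh$ is the full subcategory of $\uB$ on the objects of $\h$.
\end{defn}

On the opposite category, $((\V,\U),(\T,\s))$ is a twin cotorsion pair. Hence every statement has a dual, in which $\s,\T,\B^+$ are exchanged with $\V,\U,\B^-$, while $\W$ and $\h$ are unchanged.

A \emph{kernel-cokernel pair} in an additive category is a sequence $A\xrightarrow{\alpha}B\xrightarrow{\beta}C$ in which $\alpha$ is a kernel of $\beta$ and $\beta$ is a cokernel of $\alpha$. An \emph{exact structure} \cite[Definition 2.1]{Bu} is an isomorphism-closed class of such pairs with the following properties and their duals: the morphisms $\alpha$ which occur include the identities, are closed under composition, and have push-outs along all morphisms which are again of this kind.

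\section{Every heart is quasi-abelian}

We begin by describing $\B^+$ and $\B^-$ in terms of morphisms.

\begin{lem}\label{orth}
We have $\T\subseteq\B^+$ and $\U\subseteq\B^-$. Moreover,
$$\B^+=\{Y\mid\Hom_{\uB}(\U,Y)=0\},\qquad \B^-=\{X\mid\Hom_{\uB}(X,\T)=0\}.$$
In particular, $\h$ contains $\W$ and is closed under finite direct sums.
\end{lem}

\begin{proof}
By duality it is enough to treat $\B^+$. Given $V\to W\to Y\dashrightarrow$, every morphism $U\to Y$ lifts to $W$, because $\EE(U,V)=0$. Now suppose that $\Hom_{\uB}(\U,Y)=0$ or that $Y\in\T$, and choose $V\to U\xrightarrow{u}Y\dashrightarrow$. In both cases $u$ factors through an object of $\T$, so $u_*\colon\EE(S,U)\to\EE(S,Y)$ is zero for all $S$. This map is also injective, because $\EE(S,V)=0$. Hence $U\in\T\cap\U=\W$ and $Y\in\B^+$.
\end{proof}

\begin{lem}\label{inj}
Let $f\colon A\to B$ be a morphism such that $f^*\colon\EE(B,V)\to\EE(A,V)$ is injective for all $V$. Then $\Hom_{\uB}(B,Y)\to\Hom_{\uB}(A,Y)$ is injective for all $Y\in\B^+$. In particular, $A\in\B^-$ implies $B\in\B^-$.
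\end{lem}

\begin{proof}
Choose $V\to W\to Y\overset{\lambda}{\dashrightarrow}$, and let $g\colon B\to Y$ satisfy $\underline{gf}=0$. Since $\EE(\W,V)=0$, we get $f^*g^*\lambda=(gf)^*\lambda=0$. Thus $g^*\lambda=0$, and $g$ factors through $W$. For the last assertion, take $Y\in\T$ and apply Lemma \ref{orth}.
\end{proof}

\begin{lem}\label{left}
Let $A\xrightarrow{x}B\xrightarrow{y}C\dashrightarrow$ be an $\EE$-triangle in which $A\in\B^-$ and $x$ is $\W$-monic. Then
$$0\to\Hom_{\uB}(C,Y)\to\Hom_{\uB}(B,Y)\to\Hom_{\uB}(A,Y)$$
is exact for all $Y\in\B^+$. In particular, $B\in\B^-$ if and only if $C\in\B^-$.
\end{lem}

\begin{proof}
Let $g\colon B\to Y$ satisfy $\underline{gx}=0$. As $x$ is $\W$-monic, $gx=hx$ for some $h$ with $\underline h=0$. Then $g-h$ factors through $y$, which gives exactness in the middle.

By Lemma \ref{orth} and $\V\subseteq\T$, every morphism $A\to V$ factors through $\W$, and hence through $x$. So $y^*\colon\EE(C,V)\to\EE(B,V)$ is injective, and Lemma \ref{inj} gives exactness on the left.

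For $Y\in\T$ the last term vanishes and the other two are isomorphic. The final assertion now follows from Lemma \ref{orth}.
\end{proof}

\begin{defn}\label{F}\cite[Section 3]{LYZ}
An $\EE$-triangle $A\xrightarrow{x}B\xrightarrow{y}C\overset{\delta}{\dashrightarrow}$ with $A,C\in\h$ is an \emph{$\FF$-triangle} if $x$ is $\W$-monic and $y$ is $\W$-epic. Equivalently,
\begin{equation}\label{van}
w_*\delta=0\ \text{ for all }w\colon A\to W,\qquad (w')^*\delta=0\ \text{ for all }w'\colon W'\to C.
\end{equation}
\end{defn}

Lemma \ref{left} and its dual say the following about such triangles.

\begin{cor}\label{kc}
If $A\xrightarrow{x}B\xrightarrow{y}C\dashrightarrow$ is an $\FF$-triangle, then $B\in\h$, and $A\xrightarrow{\underline x}B\xrightarrow{\underline y}C$ is a kernel-cokernel pair in $\uh$.\qed
\end{cor}

Let $\uF$ be the class of sequences in $\uh$ which are isomorphic to the image of an $\FF$-triangle. We call the first morphism of such a sequence \emph{admissible}. By Corollary \ref{kc}, an admissible morphism is a kernel and has a cokernel.

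\begin{lem}\label{ker}
If $V\to M\xrightarrow{m}B\dashrightarrow$ is an $\EE$-triangle with $M,B\in\h$, then $\underline m$ is admissible.
\end{lem}

\begin{proof}
Choose $M\xrightarrow{w}W\to S\dashrightarrow$. By Proposition \ref{pb} (2), there is an $\EE$-triangle
$$M\xrightarrow{x=\svecv{m}{w}}B\oplus W\xrightarrow{y}C\dashrightarrow.$$
The projection $B\oplus W\to B$ is invertible in $\uh$, so it suffices to show that this is an $\FF$-triangle.

Since $\EE(S,\W)=0$, the morphism $w$ is $\W$-monic, and hence so is $x$. Lemma \ref{left} gives $C\in\B^-$.

Since $\EE(U,V)=0$ for every $U$, the map $m_*$ is injective on $\EE(U,M)$, and hence so is $x_*$. Therefore every morphism $U\to C$ factors through $y$. This shows that $y$ is $\W$-epic. As $B\oplus W\in\B^+$, it also shows that $\Hom_{\uB}(\U,C)=0$, that is, $C\in\B^+$.
\end{proof}

We come to the factorization on which the theorem rests.

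\begin{prop}\label{fact}
Every morphism $\alpha$ in $\uh$ can be written as $\alpha=\kappa\varepsilon$, where $\varepsilon$ is an epimorphism in $\uh$ and $\kappa$ is admissible.
\end{prop}

\begin{proof}
Let $\alpha=\underline f$ with $f\colon A\to B$, and choose $A\xrightarrow{w}W\to S\dashrightarrow$. By Proposition \ref{pb} (2), $\svecv{f}{w}$ is an inflation; let $D$ be the third term of an $\EE$-triangle starting with it. Choose $V\to U\to D\dashrightarrow$. Proposition \ref{pb} (1) gives $\EE$-triangles
\begin{equation}\label{two}
A\xrightarrow{e}M\to U\dashrightarrow,\qquad V\to M\xrightarrow{m}B\oplus W\dashrightarrow\qquad\text{with } me=\svecv{f}{w},
\end{equation}
as in the following diagram.
$$\xymatrix@R=0.6cm{
&V\ar@{=}[r]\ar[d]&V\ar[d]\\
A\ar[r]^-{e}\ar@{=}[d]&M\ar[r]\ar[d]^{m}&U\ar[d]\\
A\ar[r]_-{\svecv{f}{w}}&B\oplus W\ar[r]&D
}$$
Since $\EE(U,\V)=0$, the map $e^*$ is injective on $\EE(M,V')$ for all $V'$. So $M\in\B^-$ by Lemma \ref{inj}. Since $\EE(\s,V)=0$, the map $m_*$ is injective on $\EE(S',M)$ for all $S'$. So $M\in\B^+$ by the dual of Lemma \ref{inj}.

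Thus $M\in\h$. Now $\varepsilon=\underline e$ is an epimorphism in $\uh$ by Lemma \ref{inj}, and $\underline m$ is admissible by Lemma \ref{ker}. Take for $\kappa$ the composite of $\underline m$ with the projection $B\oplus W\to B$, which is invertible in $\uh$.
\end{proof}

\begin{thm}\label{main}
The heart $\uh$ is quasi-abelian. The class $\uF$ consists of all kernel-cokernel pairs in $\uh$, and it is an exact structure. Hence it is the largest exact structure on $\uh$.
\end{thm}

\begin{proof}
For a morphism $\alpha$ in $\uh$, we write $\alpha=\kappa\varepsilon$ as in Proposition \ref{fact}.

\smallskip
(1) \textbf{$\uh$ is preabelian.} As $\varepsilon$ is an epimorphism, a cokernel of $\kappa$ is a cokernel of $\alpha$. Kernels exist by duality. In particular, push-outs and pull-backs exist.

\smallskip
(2) \textbf{If $\beta\alpha$ is a kernel, then $\varepsilon$ is invertible, so $\alpha$ is admissible.} Let $\beta\alpha$ be a kernel of $\gamma$. From $\gamma\beta\kappa\varepsilon=0$ we get $\gamma\beta\kappa=0$, so $\beta\kappa=\beta\alpha\rho$ for some $\rho$. Then $\beta\alpha=\beta\alpha\rho\varepsilon$, whence $\rho\varepsilon=1$. An epimorphism with a left inverse is invertible.

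The case $\beta=1$ shows that every kernel is admissible. Together with Corollary \ref{kc} and the uniqueness of cokernels, this proves that $\uF$ is the class of all kernel-cokernel pairs.

\smallskip
(3) \textbf{Kernels are stable under push-outs.} By (2), it suffices to consider $\underline x$ for an $\FF$-triangle $A\xrightarrow{x}B\to C\overset{\delta}{\dashrightarrow}$. Let $\alpha\colon A'\to P$ be its push-out along a morphism $\underline a\colon A\to A'$ of $\uh$. Realize $a_*\delta$ by $A'\xrightarrow{x'}B'\to C\dashrightarrow$, and choose $b\colon B\to B'$ with $bx=x'a$. The conditions \eqref{van} pass from $\delta$ to $a_*\delta$, since $w_*a_*\delta=(wa)_*\delta$ and $(w')^*a_*\delta=a_*(w')^*\delta$. So $B'\in\h$ and $\underline{x'}$ is a kernel, by Corollary \ref{kc}. The universal property of $P$ gives $\underline{x'}=\beta\alpha$ for some $\beta\colon P\to B'$. Hence $\alpha$ is a kernel by (2).

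Dually, cokernels are stable under pull-backs. Thus $\uh$ is quasi-abelian.

\smallskip
(4) \textbf{$\uF$ is an exact structure.} This is a general fact about quasi-abelian categories \cite[Remark 1.1.11]{Sc}, and we include the usual argument. By (2), (3) and duality, it remains to see that a composite of kernels $i\colon A\to B$ and $j\colon B\to C$ is a kernel. Let $p$ and $q$ be cokernels of $i$ and $j$, and let $p'j=j'p$ be the push-out square of $j$ and $p$. Then $j'$ is a monomorphism by (3), $q$ factors through $p'$, and $p'ji=0$. If $p'z=0$, then $qz=0$, so $z=jz'$ for some $z'$. Now $j'pz'=0$ gives $pz'=0$, so $z'$ factors through $i$. Hence the monomorphism $ji$ is a kernel of $p'$.
\end{proof}

\section{When the heart is abelian}

The proof above also identifies the kernels and cokernels of $\uh$. Here two morphisms are called isomorphic if they differ by isomorphisms of their sources and targets in $\uh$.

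\begin{cor}\label{shape}
A morphism in $\uh$ is a kernel if and only if it is isomorphic to $\underline m$ for an $\EE$-triangle $V\to M\xrightarrow{m}B\dashrightarrow$ with $M,B\in\h$. It is a cokernel if and only if it is isomorphic to $\underline p$ for an $\EE$-triangle $B\xrightarrow{p}C\to S\dashrightarrow$ with $B,C\in\h$.
\end{cor}

\begin{proof}
By step (2) in the proof of Theorem \ref{main}, a kernel is isomorphic to the morphism $\underline m$ of \eqref{two}. The converse is Lemma \ref{ker}. The second assertion is dual.
\end{proof}

We recover the criterion of \cite[Theorem 4.5]{LYZ} and the theorem of Liu and Nakaoka on a single cotorsion pair \cite[Theorem 3.2]{LN}.

\begin{thm}
\begin{itemize}
\item[(1)] $\uh$ is abelian if and only if each of its epimorphisms is isomorphic to $\underline p$ for an $\EE$-triangle $B\xrightarrow{p}C\to S\dashrightarrow$ with $B,C\in\h$.
\item[(2)] If $\s=\U$, then $\uh$ is abelian.
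\end{itemize}
\end{thm}

\begin{proof}
Suppose that $\varepsilon$ is a cokernel in the factorization $\alpha=\kappa\varepsilon$ of Proposition \ref{fact}. Then $\varepsilon$ is a cokernel of $\ker\varepsilon=\ker\alpha$, and $\kappa$ is a kernel of $\operatorname{coker}\kappa=\operatorname{coker}\alpha$. So the canonical morphism from the coimage of $\alpha$ to its image is invertible. Hence $\uh$ is abelian if $\varepsilon$ is a cokernel for every $\alpha$.

By Corollary \ref{shape}, the condition in (1) says that all epimorphisms are cokernels. This holds in every abelian category, and it is sufficient by the previous paragraph. If $\s=\U$, then Corollary \ref{shape}, applied to the first $\EE$-triangle of \eqref{two}, shows that $\varepsilon=\underline e$ is always a cokernel. This proves (2).
\end{proof}

\begin{thebibliography}{HKRW}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne. Faisceaux pervers. Ast\'erisque 100 (1982).

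\bibitem[Bu]{Bu} T. B\"uhler. Exact categories. Expo. Math. 28 (2010), 1--69.

\bibitem[HKRW]{HKRW} R. Henrard, S. Kvamme, A.-C. van Roosmalen, S.-A. Wegner. The left heart and exact hull of an additive regular category. arXiv:2105.11483.

\bibitem[HLN]{HLN} M. Herschend, Y. Liu, H. Nakaoka. $n$-exangulated categories (I): Definitions and fundamental properties. J. Algebra 570 (2021), 531--586.

\bibitem[Ho]{Ho} M. Hovey. Cotorsion pairs, model category structures, and representation theory. Math. Z. 241 (2002), 553--592.

\bibitem[HS]{HS} S. Hassoun, A. Shah. Integral and quasi-abelian hearts of twin cotorsion pairs on extriangulated categories. Comm. Algebra 48 (2020), 5142--5162.

\bibitem[KZ]{KZ} S. Koenig, B. Zhu. From triangulated categories to abelian categories: cluster tilting in a general framework. Math. Z. 258 (2008), 143--160.

\bibitem[L]{L} Y. Liu. Hearts of twin cotorsion pairs on exact categories. J. Algebra 394 (2013), 245--284.

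\bibitem[LLZ]{LLZ} Y. Liu, Y.-Z. Liu, P. Zhou. Quasi-abelian quotients in extriangulated categories. arXiv:2605.26469.

\bibitem[LN]{LN} Y. Liu, H. Nakaoka. Hearts of twin cotorsion pairs on extriangulated categories. J. Algebra 528 (2019), 96--149.

\bibitem[LYZ]{LYZ} Y. Liu, W. Yang, P. Zhou. Largest exact structures and almost split sequences on hearts of twin cotorsion pairs. arXiv:2306.06616.

\bibitem[MNO]{MNO} N. Mochizuki, H. Nakaoka, Y. Ogawa. Extended heart construction (I): The heart of $n$-cotorsion pairs on triangulated categories. arXiv:2608.03212.

\bibitem[N1]{N1} H. Nakaoka. General heart construction on a triangulated category (I): Unifying $t$-structures and cluster tilting subcategories. Appl. Categ. Structures 19 (2011), 879--899.

\bibitem[N2]{N2} H. Nakaoka. General heart construction for twin torsion pairs on triangulated categories. J. Algebra 374 (2013), 195--215.

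\bibitem[NP]{NP} H. Nakaoka, Y. Palu. Extriangulated categories, Hovey twin cotorsion pairs and model structures. Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem[R1]{R1} W. Rump. Almost abelian categories. Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 42 (2001), 163--225.

\bibitem[R2]{R2} W. Rump. A counterexample to Raikov's conjecture. Bull. Lond. Math. Soc. 40 (2008), 985--994.

\bibitem[Sc]{Sc} J.-P. Schneiders. Quasi-abelian categories and sheaves. M\'em. Soc. Math. Fr. (N.S.) 76 (1999).

\bibitem[Sh]{Sh} A. Shah. Quasi-abelian hearts of twin cotorsion pairs on triangulated categories. J. Algebra 534 (2019), 313--338.

\end{thebibliography}

\end{document}
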